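# Conditional field and intensity correlations of amplifying random media at the lasing threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytical theory of the correlations of light transmitted through an amplifying diffusive medium, averaged over non-lasing realizations. These conditional averages have been studied only numerically. We show that they diverge unless every mode stays a finite margin $\eta$ below threshold. Perturbation theory in the conductance $g$ fails in a window of gain of relative width $g^{-1/2}$. In this window the replica $\sigma$ model reduces to a Gaussian matrix model. For broken reciprocity we solve that model exactly under the no-lasing condition, and obtain the spatial and spectral correlation functions on both sides of the diffusive threshold. At small margin the width of the field correlation vanishes as $\eta^{1/\sqrt2}$, while the nonlocal intensity correlation grows as $1/[\eta^2\ln(1/\eta)]$. For reciprocal media we estimate the leading excess over the "negative absorption" prediction.

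PACS: 42.25.Dd, 42.25.Bs, 42.55.Zz

Gain changes mesoscopic transport by giving a large weight to long paths. Such paths produce the nonlocal parts of the intensity correlation function (CF), $C_2\sim1/g$ and $C_3\sim1/g^2$, which accompany the local part $C_1$ [1]. Both grow on approach to the diffusive lasing threshold of Letokhov [2]. They are usually computed by reversing the sign of absorption in perturbative formulas [3]. Zyuzin and Burkov [4] found that the expansion parameter then becomes $1/g\epsilon^2$, where $\epsilon$ is the relative distance from threshold. Their theory therefore stops at $\epsilon\sim g^{-1/2}$.

A further difficulty is that some realizations lase, so that ensemble averages diverge [5,6]. Yamilov, Chang, Burin, Taflove and Cao [6] proposed a conditional average $\langle\dots\rangle_c$ over the non-lasing ones. In their simulations the local spatial correlation did not depend on gain, and the spectral width followed the negative absorption formula. The nonlocal correlation exceeded that formula, the more so for smaller $g$ (see also [7]). We know of no analytical theory of these averages.

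In this paper we calculate the conditional CFs throughout the window $|\epsilon|\sim g^{-1/2}$. The main results are Eqs. (15) and (18), which contain all orders in $1/g\epsilon^2$ together with the exclusion of lasing realizations. The derivation has two parts of different status. The reduction of the waveguide to a matrix model is a replica field-theory derivation, to leading order in $g^{-1/2}$, and is not a mathematical theorem. The solution of the matrix model is exact. It applies when reciprocity is broken, for example magneto-optically. For reciprocal media we obtain the reduction and one asymptotic estimate, but not the full solution.

We consider a waveguide of length $L$, including the extrapolation lengths, with diffusion coefficient $D$ and mode spacing $d\nu$. Its conductance is $g=D/(L^2d\nu)\gg1$. Uniform gain with intensity rate $1/\tau_{amp}$ reaches the diffusive threshold at $\tau_{amp}=\tau_{cr}=L^2/\pi^2D$. If $H$ is the wave operator of the open passive system, a point source at $r_0$ produces the field $E(r)=\langle r|(\omega-H)^{-1}|r_0\rangle$, with $\omega=2\pi\nu-i/2\tau_{amp}$. The poles of $E$ lie at $\omega=2\pi\nu_k-i\Gamma_k/2$. We define

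$$C_E=\frac{\langle E(r,\nu)E^*(r+\Delta r,\nu+\Delta\nu)\rangle_c}{\langle I\rangle_c},\qquad C=\frac{\langle I\,I'\rangle_c}{\langle I\rangle_c^2}-1,\qquad C_1=|C_E|^2,$$

where $I$ and $I'$ are the intensities of the same two fields. The average is over realizations in which every mode satisfies

$$\Gamma_k\ge 1/\tau_{amp}+\Gamma_m .\tag{1}$$

The margin $\Gamma_m$ is necessary. Suppose that in one realization a simple pole with nonzero residue sits exactly at $\omega$, while all other modes are damped. Suppose also that the disorder has a positive probability density there and can move this pole in both directions of the complex plane. Nearby realizations then contribute to $\langle I^p\rangle_c$ at least a constant times $\int d^2w\,|w|^{-2p}$, taken over a small region $\mathrm{Re}\,w>\Gamma_m/2$ next to the origin. This grows as $\ln(1/\Gamma_m)$ for $p=1$ and as $\Gamma_m^{-2}$ for $p=2$, for any $g$ and either symmetry. Removing only the lasing realizations thus leaves the averages infinite. A simulation supplies a cutoff implicitly, through its finite duration and ensemble size.

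The natural variables for gain, margin and detuning turn out to be

$$s=\pi\sqrt g\Big(1-\frac{\tau_{cr}}{\tau_{amp}}\Big),\qquad \eta=\frac\pi2\sqrt g\,\tau_{cr}\Gamma_m,\qquad \Omega=\frac{2\Delta\nu}{\sqrt g\,d\nu}.\tag{2}$$

In the plane of $\zeta=\pi\sqrt g\,(1/2-i\omega\tau_{cr})$ the field is measured on the line $\mathrm{Re}\,\zeta=s/2$. Condition (1) confines the poles to $\mathrm{Re}\,\zeta\le b/2$, where $b=s-2\eta$.

The joint statistics of poles and fields are generated by

$$\mathcal Z_n=\Big\langle\prod_{\alpha=1}^n\mathcal D_\alpha\,\mathcal D_\alpha'^{\,*}\Big\rangle,\qquad \mathcal D_\alpha=\det(\omega_\alpha-H)\Big[1+\sum_i j_{\alpha i}E(r_i,\omega_\alpha)\Big].\tag{3}$$

The primed factors have their own frequencies and sources, and the $r_i$ are detector positions near the output end. Each $\mathcal D_\alpha$ is the determinant of a rank-one perturbation of $\omega_\alpha-H$. The standard disorder average [8] therefore gives the compact unitary $\sigma$ model, with weight $e^{-S}$ and

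$$S=\frac1{2L\,d\nu}\int_0^L dx\ \mathrm{tr}\Big[\frac D4(\partial_xQ)^2+i\hat\omega Q\Big].\tag{4}$$

Here $\hat\omega=\mathrm{diag}(\omega_\alpha,\omega_\alpha'^*)$ and $Q^2=1$. At both ends $Q=\Lambda=\mathrm{diag}(1_n,-1_n)$.

Write $Q=\Lambda\exp\begin{pmatrix}0&B\\-B^\dagger&0\end{pmatrix}$. Near threshold only the harmonic $B=B_0\sin(\pi x/L)$ is soft, and its gradient term is exactly quadratic in $B_0$. The diagonal blocks of $Q$ are $\cos\sqrt{BB^\dagger}$ and $-\cos\sqrt{B^\dagger B}$. Expanding them, and using $\overline{\sin^2}=1/2$ and $\overline{\sin^4}=3/8$, we find

$$S=\mathrm{const}+\frac{\pi\sqrt g}{8}\,\mathrm{tr}\big(\hat\zeta B_0B_0^\dagger+\hat\zeta'^*B_0^\dagger B_0\big)+\frac{\pi^2g}{128}\,\mathrm{tr}(B_0B_0^\dagger)^2,$$

with $\hat\zeta=\mathrm{diag}(\zeta_\alpha)$. Thus $B_0\sim g^{-1/4}$. The higher harmonics have masses of order $1/\tau_{cr}$ and amplitudes of order $g^{-1/2}$. Integrating them out changes $S$ by $O(g^{-1/2})$, as do the omitted terms $gB_0^6$ and $\sqrt g\,\zeta B_0^4$.

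At fixed $Q$ the propagator is short ranged, so it does not connect $r_0$ with the detectors. Between nearby points its off-diagonal blocks are proportional to $f(r-r')B$ and $f(r-r')B^\dagger$, where $f$ is the local field CF of the passive medium [8]. The source determinant contains one such block at each end of the sample. With $q=(\pi\sqrt g/8)^{1/2}B_0$, and a constant absorbed in $E$, we obtain

$$\mathcal Z_n\propto\int dq\ e^{-\mathrm{tr}(\hat\zeta qq^\dagger+\hat\zeta'^*q^\dagger q)-\frac12\mathrm{tr}(qq^\dagger)^2}\det\big[1+(\mathcal J\circ q)\,q^\dagger\big].\tag{5}$$

Here $\mathcal J_{\alpha\beta}=\sum_{ii'}j_{\alpha i}f(r_i-r_{i'})j'^*_{\beta i'}$, and $\circ$ is the entrywise product. The omitted prefactor has no zeros and does not depend on the sources.

Now let $A$ be an $N\times N$ matrix and $u$ a vector, with independent standard complex Gaussian entries. Let $v_0(r),\dots,v_N(r)$ be independent circular Gaussian fields with covariance $f$, and put

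$$E(r,z)=v_0(r)+\sum_{k=1}^Nv_k(r)\psi_k(z),\qquad \psi(z)=(z-A)^{-1}u.\tag{6}$$

In the analogue of Eq. (3), the average over $A$ and a Hubbard–Stratonovich transformation give the weight

$$e^{-\mathrm{tr}\,qq^\dagger}\det\big(1+\hat z^{-1}q\,(\hat z'^*)^{-1}q^\dagger\big)^N.$$

Set $z=\sqrt N+\zeta$ and rescale $q\to N^{1/4}q$, $j\to N^{-1/4}j$. As $N\to\infty$ the weight becomes the exponential in Eq. (5), which is the known edge integral of the Ginibre ensemble [9]. The source factor also agrees with Eq. (5), because $u^\dagger u/N\to1$ and $\sum_kv_k(r)v_k^*(r')/N\to f$, while the terms containing $v_0$ or $\sum_kv_ku_k$ are $O(N^{-1/4})$.

The two generating functions thus coincide for every $n$. Following the replica method [10], we identify the statistics of poles and fields in the two systems. Condition (1) becomes

$$|\lambda_k|\le R=\sqrt N+b/2$$

for all eigenvalues $\lambda_k$ of $A$. Imposing it on the whole circle represents a gain band much wider than $\sqrt g\,d\nu$. We assume that this wide-band limit commutes with $g\to\infty$. Ginibre statistics are familiar for the resonances of chaotic cavities [11]. Equation (5) extends them to the diffusive threshold and to the transmitted field.

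We now solve the conditioned model at $z_{1,2}=z_0\pm i\Omega/2$, where $z_0=\sqrt N+s/2$. Define $T_{ij}=1+\psi(z_j)^\dagger\psi(z_i)$ and $F=|f(\Delta r)|^2$. The average over the $v_k$ gives

$$EE'^*\to f\,T_{12},\qquad II'\to T_{11}T_{22}+F|T_{12}|^2 .\tag{7}$$

The eigenvectors can be averaged at fixed poles by the row-by-row method developed for eigenvector overlaps [12]. In a Schur basis $A$ is upper triangular. Its entries above the diagonal, and the components of $u$, are independent standard Gaussians. They are also independent of the $\lambda_k$, whose density is proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^2\prod_ke^{-|\lambda_k|^2}$ [13]. The condition on the poles therefore leaves them Gaussian.

Back substitution gives

$$\psi_k(z_i)=\phi_iy_i,\qquad \phi_i=\frac1{z_i-\lambda_k},\qquad y_i=u_k+\sum_{l>k}A_{kl}\psi_l(z_i).$$

Given the rows $l>k$, the $y_i$ are circular Gaussian variables. Their covariance is the part of $T_{ij}$ accumulated so far. Row $k$ adds $\phi_i\phi_j^*y_iy_j^*$ to $T_{ij}$, and so multiplies the mean of $T_{12}$ by $1+\phi_1\phi_2^*$.

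For $X=\langle T_{11}T_{22}\rangle$ and $Y=\langle|T_{12}|^2\rangle$ we use Wick's theorem and the identity $|\phi_1-\phi_2|^2=\Omega^2|\phi_1\phi_2|^2$. Each row acts as

$$\begin{pmatrix}X\\Y\end{pmatrix}\to\left[1+|\phi_1|^2+|\phi_2|^2+|\phi_1\phi_2|^2\begin{pmatrix}1&1\\1&1-\Omega^2\end{pmatrix}\right]\begin{pmatrix}X\\Y\end{pmatrix},\tag{8}$$

starting from $X=Y=1$. The constant matrix does not depend on $\lambda_k$, so all these steps commute. Its eigenvalues are $1-\Omega^2/2\pm\chi$, with $\chi=\sqrt{1+\Omega^4/4}$. Diagonalizing it and averaging over the poles gives

$$X=\sum_\pm\frac{\chi\pm(1+\Omega^2/2)}{2\chi}\,\Pi_\pm,\qquad Y=\sum_\pm\frac{\chi\pm(1-\Omega^2/2)}{2\chi}\,\Pi_\pm .\tag{9}$$

Both $\Pi_\pm$ and $\langle T_{12}\rangle_c$ have the form

$$\Pi=\Big\langle\prod_k\big[1+\varphi(\lambda_k)^\dagger K\varphi(\lambda_k)\big]\Big\rangle_c,\qquad \varphi(\lambda)=(Z-\lambda)^{-1}e.\tag{10}$$

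For $\Pi_\pm$ the vector is $\varphi=\big(\tfrac12(\phi_1+\phi_2),\,\phi_1\phi_2\big)^T$, and

$$e=\begin{pmatrix}1\\0\end{pmatrix},\qquad Z=z_0+J,\qquad J=\begin{pmatrix}0&\Omega^2/4\\-1&0\end{pmatrix},\qquad K=\begin{pmatrix}2&0\\0&1\pm\chi\end{pmatrix}.$$

For $\langle T_{12}\rangle_c$ all quantities are scalars: $e=K=1$, $J=0$, $Z=z_1$, and $Z^\dagger$ is replaced by $z_2^*$.

The remaining average is a determinant, as in the unconditioned overlap problem [14]. Let $h_m=\int_0^{R^2}y^me^{-y}dy$ and $c(\lambda)=\sum_{k<N}c_k\lambda^k$. By Andréief's identity, $\Pi\prod_{k<N}h_k$ is the determinant of the following form in the coefficients $c_k$:

$$\int_{|\lambda|<R}\frac{d^2\lambda}{\pi}\,e^{-|\lambda|^2}|c(\lambda)|^2\big(1+\varphi^\dagger K\varphi\big)=\sum_{k<N}h_k|c_k|^2+\sum_{m\ge0}h_m\,a_m^\dagger Ka_m .\tag{11}$$

The $a_m$ are the Taylor coefficients of $c(\lambda)\varphi(\lambda)$, and the series converges because $|z_i|>R$. They obey $Za_m=a_{m-1}+c_me$, with $a_{-1}=0$ and $c_m=0$ for $m\ge N$.

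The terms with $m\ge N$ add up to $a_{N-1}^\dagger M_Na_{N-1}$, where

$$M_N=\sum_{m\ge1}h_{N-1+m}(Z^\dagger)^{-m}KZ^{-m}.$$

We eliminate $c_{N-1},c_{N-2},\dots$ in turn by completing the square. The terms that contain $c_k$ are $h_k|c_k|^2+(a_{k-1}+c_ke)^\dagger\tilde M_k(a_{k-1}+c_ke)$, and they leave behind $a_{k-1}^\dagger M_ka_{k-1}$. Hence

$$\begin{gathered}\tilde M_k=(Z^\dagger)^{-1}(M_{k+1}+h_kK)Z^{-1},\qquad M_k=\tilde M_k-\frac{\tilde M_kee^\dagger\tilde M_k}{h_k+e^\dagger\tilde M_ke},\\ \Pi=\prod_{k=0}^{N-1}\Big(1+\frac{e^\dagger\tilde M_ke}{h_k}\Big).\end{gathered}\tag{12}$$

This solves the conditioned model for every $N$.

To take $N\to\infty$, put $m=N+p\sqrt N$ and $y=N+\xi\sqrt N$ in $h_m$. Then $h_m\propto N^mh(p)$, where

$$h(p)=\int_{-\infty}^be^{p\xi-\xi^2/2}d\xi,\qquad \frac{h'(p)}{h(p)}=p-\kappa(b-p),\qquad \kappa(x)=\frac{e^{-x^2/2}}{\int_{-\infty}^xe^{-\xi^2/2}d\xi}.$$

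Write $M_{k+1}=\sqrt N\,h_k\,\Xi(t)$ with $t=(N-k)/\sqrt N$. Let $\sigma=s$ for $\Pi_\pm$, and $\sigma=s+i\Omega$ for $\langle T_{12}\rangle_c$. Equation (12) becomes

$$\dot\Xi=K-[\sigma+t+\kappa(b+t)]\,\Xi-J^\dagger\Xi-\Xi J-\Xi ee^\dagger\Xi,$$

and its factors multiply to $\exp\int e^\dagger\Xi e\,dt$. The substitution $\Xi=VU^{-1}$ makes this equation linear:

$$\begin{gathered}\dot U=JU+ee^\dagger V,\qquad \dot V=KU-[\sigma+t+\kappa(b+t)+J^\dagger]V,\\ U(0)=1,\qquad V(0)=\Xi_0=\int_0^\infty dp\,\frac{h(p)}{h(0)}\,e^{-\sigma p}\,e^{-J^\dagger p}Ke^{-Jp}.\end{gathered}\tag{13}$$

Since $\mathrm{tr}\,J=0$, the first $t\sqrt N$ factors give $\det U(t)$.

The remaining factors are elementary when $t\gg1$. For $K\ge0$ and real $\sigma$, the subtraction in Eq. (12) only lowers $\tilde M_k$. Without it, $h_{k+1}/h_k\simeq k+1$ gives

$$\tilde M_k/h_k=\frac{K+O\big(\sqrt N/(N-k)\big)}{N-k}.$$

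Restoring the subtraction changes the numerator by $O\big(N/(N-k)^2\big)$. These factors therefore give $(\sqrt N/t)^{K_{11}}[1+O(1/t)]$, and

$$\lim_{N\to\infty}N^{-K_{11}/2}\,\Pi=\lim_{t\to\infty}t^{-K_{11}}\det U(t).\tag{14}$$

The averages are analytic in $K_{22}$ and $\sigma$, and are bounded by averages with positive $K$ and real $\sigma$. Vitali's theorem then extends Eq. (14) to indefinite $K$ and complex $\sigma$. From here on $\Pi_\pm$, $X$ and $Y$ denote the rescaled limits.

We turn first to the field CF. Equations (7) and (14) give

$$C_E(\Delta r,\Delta\nu)=f(\Delta r)\,\frac{\Phi(s+i\Omega)}{\Phi(s)},\qquad \Phi(\sigma)=\lim_{t\to\infty}\frac{U(t)}{t},\tag{15}$$

where

$$\ddot U+[\sigma+t+\kappa(b+t)]\dot U=U,\qquad U(0)=1,\qquad \dot U(0)=\frac1{h(0)}\int_{-\infty}^b\frac{e^{-\xi^2/2}\,d\xi}{\sigma-\xi}.\tag{16}$$

The spatial dependence is that of the passive medium at every gain and margin, as observed in [6]. For $s\gg1$ at fixed $\eta$ we have $\Phi\simeq1/\sigma$, the Lorentzian of diffusion theory [4]. That theory is singular at $s=0$. The conditional CF passes smoothly through this point, and is also defined for $s<0$.

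The spectral width is controlled by the margin. In Eq. (13) a singularity at $\eta=0$ can enter only through $\Xi_0$. Linearity gives

$$\Pi=\Pi_0\det(1+\Sigma\,\Xi_0),$$

where $\Pi_0$ and $\Sigma$ are regular at $\eta=0$. For $K>0$ and real $\sigma$ both are positive. Indeed, $\Pi_0$ is the normalized determinant of the terms $m<N$ in Eq. (11), and $\Sigma$ is the rescaled covariance of $a_{N-1}$ under the corresponding Gaussian weight. This covariance is nondegenerate because $e$ and $Je$ span the space.

At large $p$ we have $h(p)/h(0)\simeq\kappa(b)e^{bp}/p$. Hence, for $\eta,\Omega\to0$ at fixed $s$,

$$\Phi(s+i\Omega)=\alpha_1(s)\big[-\ln(2\eta+i\Omega)+\alpha_2(s)+o(1)\big],\qquad \alpha_1>0.\tag{17}$$

The half maximum of $|C_E|^2$ is reached when $\alpha_2-\ln\Omega\simeq(\alpha_2-\ln2\eta)/\sqrt2$, that is, at $\Omega\propto\eta^{1/\sqrt2}$. The effective Thouless number of Ref. [6], the ratio of correlation width to mode spacing, is therefore

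$$\delta\propto\sqrt g\ \eta^{1/\sqrt2}.$$

At fixed $\eta$ it remains of order $\sqrt g$ across the diffusive threshold, where negative absorption predicts zero. It falls as the margin is tightened. A conditional value of $\delta$ thus depends on the selection rule as well as on the medium.

The intensity CF follows from Eqs. (7), (9) and (14):

$$C(\Delta r,\Delta\nu)=\frac{X+F(\Delta r)\,Y}{\Phi(s)^2}-1 .\tag{18}$$

At $\Delta\nu=0$ we have $X=Y=\Pi_+$, so that

$$C-C_1=(1+F)\big(\Pi_+/\Phi^2-1\big).$$

The factor $1+F$, known from perturbation theory [15] and seen with gain in [6], thus holds throughout the critical window.

The limit $s\gg1$ at fixed $\eta$ tests the whole construction. To leading order the poles fill the half-plane $\mathrm{Re}\,\zeta<0$ with density $1/\pi$, so that

$$\mathcal S=\sum_k|\phi_1\phi_2|^2=\Omega^{-2}\ln(1+\Omega^2/s^2).$$

By Eq. (8), each pole multiplies $Y/X$ by approximately $1-\Omega^2|\phi_1\phi_2|^2$. It also adds $|\phi_1\phi_2|^2Y/X$ to $\ln\big(X/\langle T_{11}\rangle\langle T_{22}\rangle\big)$. Summing over the poles,

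$$\frac X{\Phi^2}-1\simeq\frac{1-e^{-\Omega^2\mathcal S}}{\Omega^2}=\frac1{s^2+\Omega^2}.$$

This is the frequency dependence of $C_2$ found in [4]. The coefficient can be checked against Eqs. (9a) and (13a) of Brouwer [3]. Continued to gain, they give $C_2\simeq1/[4g\sin^2(L/\sqrt{D\tau_{amp}})]$ near threshold. This equals $1/s^2$, which confirms the constant in Eq. (2) by an independent method.

The exact solution also contains a term that is absent at every order of perturbation theory. Take $\Omega=0$, $s\gg1$ and $\eta s\ll1$. Equation (13) gives $\Sigma_{11}\simeq1/s$, and the most singular part of $\Xi_0$ is $(\Xi_0)_{11}\simeq\kappa(s)/2\eta^2$. Keeping the leading order in $1/s$ in each term,

$$C-C_1\simeq(1+F)\Big[\frac1{s^2}+\frac{\pi\rho(s)}{2\eta^2}\Big],\qquad \pi\rho(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}\,s},\tag{19}$$

provided $\rho\ln(1/\eta)\ll1$. Here $\rho$ is the density of poles on the line $\mathrm{Re}\,\zeta=s/2$.

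The second term comes from a single mode just below threshold. A mode with Petermann factor $O$ contributes $O|u'|^2/|z-\lambda|^2$ to $T_{11}$, where $u'$ is a standard complex Gaussian. Integrating its square over the allowed half-plane gives $2O^2\rho\,\pi/4\eta^2$. With $O\simeq\sqrt N/s$ and $\langle T_{11}\rangle\simeq\sqrt N/s$, this reproduces Eq. (19).

The single-mode argument carries over to reciprocal media. There $B$ is a quaternion matrix and the prefactor in Eq. (4) is halved. The same expansion leads to Eq. (6) with a complex symmetric $A$ of unit off-diagonal variance, and with the same variables (2). Akemann, Fyodorov and Savin [16] found the joint edge density of $\lambda$ and $O$ for this ensemble. For $s\gg1$ their result gives $O\simeq\sqrt N/s$ and

$$\pi\rho(s)\simeq e^{-s^2/4}/2\sqrt2,$$

which is to be used in Eq. (19). This is an asymptotic estimate. It neglects pairs of nearly lasing modes, and the $O^{-3}$ tail of that density, whose amplitude is of order $e^{-s^2/2}$.

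Equation (19) accounts qualitatively for the two unexpected findings of Ref. [6]. The excess over negative absorption is positive. It becomes important when $s^2\simeq(8/\beta)\ln(1/\eta)$, where $\beta=1$ with reciprocity and $\beta=2$ without. In terms of gain this is

$$1-\frac{\tau_{cr}}{\tau_{amp}}\simeq\frac1\pi\sqrt{\frac{8\ln(1/\eta)}{\beta g}},$$

so the excess appears at weaker gain when $g$ is smaller. The same modes change the field CF only by a relative amount of order $\rho\ln(1/\eta)$. There is thus a range of gain in which the linewidth still follows negative absorption while the nonlocal correlation is far above it. We claim no quantitative agreement, since those simulations had $g\le9$.

Finally, we obtain the spectral shape of the nonlocal correlation as $\eta\to0$, at fixed $s$ and $\Omega/\eta$. In Eq. (13),

$$e^{-Jp}=\cos(\Omega p/2)-(2J/\Omega)\sin(\Omega p/2).$$

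For $\Pi_+$ this gives

$$(\Xi_0)_{11}\simeq\frac{2\kappa(s)}{\Omega^2}\ln\Big(1+\frac{\Omega^2}{4\eta^2}\Big),\qquad (\Xi_0)_{22}\simeq2\kappa(s)\ln\frac1\eta,\qquad (\Xi_0)_{12}=O(\eta^{-1}).$$

The dominant term of $\Pi_+$ is then $\Pi_0\det\Sigma\,\det\Xi_0$. The term $\Pi_-$ grows at most as $\ln^2\eta$ and has weight $O(\Omega^2)$ in Eq. (9). Dividing by $\Phi^2$ from Eq. (17), we find

$$C-C_1\simeq(1+F)\,\frac{\alpha_3(s)}{\eta^2\ln(1/\eta)}\,\frac{\ln(1+w^2)}{w^2},\qquad w=\frac{2\pi\Delta\nu}{\Gamma_m},\tag{20}$$

with $\alpha_3=\kappa(s)^2\,\Pi_0\det\Sigma/\alpha_1^2>0$. In perturbation theory the local and nonlocal CFs near threshold share one Lorentzian line [4]. Under the conditional average they separate: the nonlocal width is proportional to $\eta$, and the local width to $\eta^{1/\sqrt2}$. This difference could be tested by reanalyzing a single nonreciprocal ensemble with several values of $\Gamma_m$. The full conditional CFs of reciprocal media remain an open problem, because a Schur basis does not preserve the symmetry of $A$.
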